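\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\def\un{\mathbf 1}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cR{\mathcal R}

\begin{document}
\title{Riesz transform on differential forms and quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Riesz transforms of the Hodge Laplacian on manifolds whose curvature decays quadratically, a problem raised by G. Carron. Under volume comparison and a Friedrichs inequality, we characterize their critical exponents by a reverse H\"older inequality for polyharmonic forms. No heat kernel estimate on forms is assumed. We then compute these exponents, in every degree, when the ends are bi-Lipschitz to a multiply warped product. Resonances and $L^2$ harmonic forms are allowed. For ends with sublinear growth of the cross section, the answer depends only on cohomology and on the warping exponents.
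\end{abstract}
\maketitle

\section{Introduction}
Let $(M^n,g)$ be a complete, connected, non compact, oriented Riemannian manifold, with Hodge Laplacian $\Delta=dd^*+d^*d=\nabla^*\nabla+\cR$. For $0\le k\le n-1$ the Riesz transform
$$R_k=d\Delta^{-\frac12}\colon L^2(\Lambda^kT^*M)\to L^2(\Lambda^{k+1}T^*M),$$
taken to be zero on harmonic forms, is a contraction. The question of its boundedness on $L^p$ goes back to R. Strichartz \cite{St}. Throughout the paper we write
$$k^*=n-1-k.$$
The adjoint $R_k^*=d^*\Delta^{-\frac12}$ equals $\pm *R_{k^*}*$. So the range $p>2$, in all degrees, determines everything. One classical result covers all degrees:

\begin{thm}[\cite{Ba}] If $\cR\ge0$, every $R_k$ is bounded on $L^p$ for $1<p<\infty$.\end{thm}

On functions much more is known. Extending \cite{CD}, R. Chen, R. Jiang, B. Li and H-Q. Li recently obtained:

\begin{thm}[\cite{CJLL}] On any complete manifold, $R_0$ is bounded on $L^p$ for $1<p\le2$.\end{thm}

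For $p>2$, the boundedness of $R_0$ is tied to gradient estimates for the heat semigroup \cite{ACDH,CDLY} and for harmonic functions \cite{Sh,AC,CJKS,Ji}; see also \cite{He}. The exact range is known for conical ends \cite{Li,CCH,GH}. G. Carron \cite{Ca} replaced the conical structure by a quadratic decay of the Ricci curvature, and asked what can be done for forms \cite[\S8.4]{Ca}. He pointed out the obstacle: his method needs Gaussian bounds for the heat kernel on forms, and these already give boundedness results \cite{Si}. When the curvature is of size $r^{-2}$ such bounds generally fail, and the maximum principle is not available.

The closest earlier work is that of C. Guillarmou and D. Sher \cite{GSh}. They found the range of $p$ for $(d+d^*)\Delta^{-1/2}$ on asymptotically conic manifolds without zero resonance, using a microlocal construction of the resolvent. Other results on forms assume that the negative part of $\cR$ is subcritical \cite{Mag,CDS}.

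In this paper we answer Carron's question for $d\Delta^{-1/2}$ and $d^*\Delta^{-1/2}$. Fix $o\in M$ and put $r(x)=d(o,x)$, $B_R=B(o,R)$ and $V(R)=\vol B_R$. We assume quadratic decay in all degrees, and volume comparison:
\begin{equation}\tag{QD}\cR\ge-\kappa^2(1+r)^{-2},\end{equation}
\begin{equation}\tag{VC}V(r(x))\le C\vol B(x,r(x)/2).\end{equation}
Then $M$ is doubling (\cite[Proposition 4.7]{GS}, \cite[\S2.3]{Ca}). We fix $\mu$ such that $V(R)\le C(R/r)^\mu V(r)$ for $r\le R$.

Let $\cC^k$ and $\cE^{k+1}$ be the $L^2$ closures of $d^*C_0^\infty$ in degree $k$ and of $dC^\infty_0$ in degree $k+1$. Let $P_k$ and $\Pi_k$ be the orthogonal projections on these spaces. We write $D=d+d^*$, $\Lambda=\Delta^{1/2}$, $E_t=\un_{[0,1/t]}(\Lambda)$, and $\|\cdot\|_U$ for the norm of $L^2(U)$. We say that (F$_k$) holds if, for at least one of the spaces $\cK=\cC^k$ and $\cK=\cE^{k+1}$,
\begin{equation}\tag{F$_k$}\|u\|\le C\big(R\|Du\|+\|u\|_{M\setminus B_R}\big)\quad\text{for all }R\ge1,\ u\in\cK.\end{equation}
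This Friedrichs inequality is equivalent to (F$_{k^*}$) and is compatible with $L^2$ harmonic forms. It holds if the first Dirichlet eigenvalue of $B_R$ on $k$-forms, or on $(k+1)$-forms, is at least $cR^{-2}$. In particular (F$_0$) follows from the connectivity condition (RCE) of \cite{Ca}. Our first result is a general criterion.

\begin{theo}\label{A} Assume (QD), (VC) and (F$_k$). Let $2<p_0\le\infty$ and let $m\ge2+\mu/4$ be an integer. Each of the following properties holds for all $p\in(2,p_0)$ if and only if the others do.
\begin{enumerate}
\item[i)] $R_k$ is bounded on $L^p$.
\item[ii)] For every $R\ge1$ and every $k$-form $\alpha\in L^2(B_{2R})$ with $\Delta^md\alpha=0$,
$$\Big(\frac1{V(R)}\int_{B_R}|d\alpha|^p\Big)^{\frac1p}\le\frac CR\Big(\frac1{V(R)}\int_{B_{2R}}|\alpha|^2\Big)^{\frac12}.$$
\item[iii)] $\|\un_{B_r}E_t\Pi_k\|_{L^2\to L^2}\le C\,(V(r)/V(t))^{\frac12-\frac1p}$ for $1\le r\le t$.
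\end{enumerate}
\end{theo}

We next compute the critical exponents. We say that $M$ has \emph{warped ends} if, outside a compact set, $M=[1,\infty)\times\Sigma$, where $\Sigma=\prod\Sigma_i$ is closed and possibly disconnected, and if $g$ is bi-Lipschitz there to
$$g_0=d\varrho^2+\sum_i\varrho^{2\beta_i}h_i,\qquad0\le\beta_i\le1.$$
Then (VC) holds, and $V(R)\simeq R^N$ for $R\ge1$, with $N=1+\sum\beta_i\dim\Sigma_i$. The end is \emph{exactly conical} if $g=d\varrho^2+\varrho^2h$ on it. Two exponents are attached to each degree.
\begin{itemize}
\item \emph{The topological exponent.} The harmonic representative of a non zero class $c\in H^k(\Sigma)$ has norm $\simeq R^{w(c)}$ on $\{R<\varrho<2R\}$, for some real $w(c)$. We let $\tau_k$ be the minimum of $|w(c)|$ over the non zero classes that extend to $M$, with $\tau_k=\infty$ if there are none.
\item \emph{The analytic exponent.} Call a form $\omega$ \emph{period free} on an open set if $\omega$ and $*\omega$ are both exact there. We let $\nu_k$ be the supremum of the $\nu$ such that
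\begin{equation}\label{nu}\|\omega\|_{\{R<\varrho<2R\}}\le C\lambda^{-\nu}\|\omega\|_U,\qquad U=\{R/\lambda<\varrho<\lambda R\},\end{equation}
for all $2\le\lambda\le R$ and all period free $k$-forms on $U$. We will see that $\nu_k>0$.
\end{itemize}
We put
$$a_k=\min\{\tau_k,\nu_k\},\qquad\sigma_k=\min\{a_k,\ a_{k^*}+1\}.$$
We call $a_k$ \emph{attained} if $0<a_k<\infty$ and either $a_k=\tau_k$ or the end is exactly conical.

\begin{theo}\label{B} Let $M$ satisfy (QD) and have warped ends, and let $1<p<\infty$. Then $R_k$ is bounded on $L^p$ if
\begin{equation}\label{range}-\sigma_k<N\Big(\frac12-\frac1p\Big)<\sigma_{k^*}.\end{equation}
Assume that $a_k$ and $a_{k^*}$ are not both zero, which is automatic if the $\beta_i$ are all equal. Then $R_k$ is unbounded on $L^p$ when $N(\frac12-\frac1p)\notin[-\sigma_k,\sigma_{k^*}]$. It is also unbounded at an endpoint of \eqref{range} that is given by an attained exponent.
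\end{theo}

In two cases the exponents are explicit.

\begin{coro}\label{C} Assume (QD), and that $g/g_0\to1$ at infinity, where $g_0=d\varrho^2+\varrho^2h$. Then $N=n$ and
$$a_k=\sqrt{\lambda_k+(n/2-k)^2}.$$
Here $\lambda_k=0$ if $H^k(M)\to H^k(\Sigma)$ is non zero. Otherwise $\lambda_k$ is the least eigenvalue of the Laplacian of $(\Sigma,h)$ on exact $k$-forms.
\end{coro}

\begin{coro}\label{D} Assume (QD), and that $M$ has warped ends with all $\beta_i<1$. Then $a_k=\tau_k$. If $a_ka_{k^*}>0$, the range of $R_k$ is exactly \eqref{range}. This range depends only on the $\beta_i$ and on the map $H^*(M)\to H^*(\Sigma)$.
\end{coro}

Compared with \cite{GSh}, no spectral assumption is made at zero, $d$ and $d^*$ are treated separately, and the metric need not converge to a cone.

The splitting of $R_k$ into a diagonal and a long range part comes from \cite{CCH,Ca}, and the diagonal part is treated as in \cite{CD,Si}. The converse needs a different idea, because the heat semigroup on forms may be unbounded on an $L^p$ where $R_k$ is bounded. We use a quantitative form of the anti-locality of $\Delta^{1/2}$, proved by holomorphic extension of the wave group as in K. Masuda's work \cite{Mas}. The computation of the exponents is a three annuli argument in the spirit of \cite{Sim}, in which the periods are followed separately.

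Section 2 collects the local estimates. Section 3 gives the sufficient condition for boundedness, and Section 4 its converse. Theorem \ref{A} is proved in Section 5, and Theorem \ref{B} and its corollaries in Section 6. We end with examples and open questions.

\section{Analysis on forms under a quadratic decay of the curvature}
\subsection{Setting} From now on (QD) and (VC) hold. For $l\ge0$ we put
$$A_l=\{2^l\le1+r<2^{l+1}\},\quad\tilde A_l=A_{l-1}\cup A_l\cup A_{l+1},\quad V_l=V(2^l),\quad t_l=2^l/100.$$
By doubling, $\vol B(x,\delta2^l)\ge c_\delta V_l$ on $\tilde A_l$. By reverse doubling, $V_j/V_l$ decays geometrically in $l-j$ for $j\le l$.

The operator $R_k$ is unitary from $\cC^k$ to $\cE^{k+1}$, vanishes on the orthogonal complement of $\cC^k$, and commutes with functions of $\Lambda$. The projection $1-P_k$ has the closed $L^2$ forms as its range, and $\Pi_k=\pm*P_{k^*}*$.

We say that an operator has \emph{propagation} $t$ if it enlarges supports by a distance at most $t$. This holds for $F(t\Lambda)$ when $F$ is even and bounded and $\hat F$ is supported in $[-1,1]$. We fix two real even Schwartz functions $\phi,\psi$ of this kind, with
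$$\phi(\lambda)=1+O(\lambda^{2m})\ \text{ near }0,\qquad\int_0^\infty\psi=1,\qquad\Psi(\lambda):=\int_\lambda^\infty\psi.$$
The functions $(1-\phi)/\lambda^{2j}$, $j\le m$, are of the same kind. For every $t>0$,
\begin{equation}\label{split}R_k=R_k^{<t}+\Psi(t\Lambda)R_k,\qquad R_k^{<t}=\int_0^td\psi(\tau\Lambda)\,d\tau.\end{equation}
The operator $R_k^{<t}$ has propagation $t$ and is bounded on $L^2$ uniformly in $t$.

\subsection{Remote balls}
\begin{lem}\label{local} If $0<t\le(1+r(x))/2$, every smooth form satisfies
$$|\omega(x)|^2\le\frac C{\vol B(x,t)}\sum_{j=0}^nt^{4j}\|\Delta^j\omega\|^2_{B(x,t)}.$$
\end{lem}
\begin{proof} On $B(x,t)$, Kato's inequality gives $\Delta|\omega|\le Ct^{-2}|\omega|+|\Delta\omega|$. Since $\mathrm{Ric}\ge-Ct^{-2}$, the scale invariant Sobolev inequality holds there \cite{SC}. By Moser iteration, the $L^{q_2}$ mean of $|\omega|$ on a smaller ball is bounded by the $L^{q_1}$ mean of $|\omega|+t^2|\Delta\omega|$, whenever $q_1\ge2$ and $1/q_1-1/q_2\le1/(2n)$. Apply this $n$ times.\end{proof}

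By duality and interpolation we get the following. If $1\le q\le2$ and $t\le(1+r)/2$ on the support of $b$, then
\begin{equation}\label{smooth}\|F(t\Lambda)b\|_2\le C\sup_{\lambda\ge0}\big((1+\lambda)^{2n}|F(\lambda)|\big)\sup_{x\in\operatorname{supp}b}\big(\vol B(x,t)\big)^{\frac12-\frac1q}\,\|b\|_q.\end{equation}

\subsection{Decay at low energy} For $Q=P_k$ or $Q=\Pi_k$, and $s\ge0$, consider the property
\begin{equation}\tag{S$_s$}\|\un_{B_r}E_tQ\|_{L^2\to L^2}\le C\,(V(r)/V(t))^s\qquad(r\ge1,\ t>0).\end{equation}
It is trivial for $t\le r$. We will use three simple remarks.
\begin{enumerate}
\item[a)] If $F$ is rapidly decreasing, then (S$_s$) implies the same bound for $F(t\Lambda)$ in place of $E_t$. To see this, split the spectrum dyadically and use doubling. In the same way, $\|E_tf\|=o(V(t)^{-s})$ implies $\|F(t\Lambda)f\|=o(V(t)^{-s})$.
\item[b)] For $s>0$, it suffices to prove (S$_s$) with $E_t-E_{2t}$ in place of $E_t$. This follows from reverse doubling, since $Q$ vanishes on $\ker\Delta$.
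\item[c)] If $P_k$ or $\Pi_k$ satisfies (S$_s$) for some $s>0$, then (F$_k$) holds. Indeed, for $u$ in the range of $Q$ and $K$ large,
$$\|u\|_{B_R}\le\|E_{KR}u\|_{B_R}+KR\|\Lambda u\|\le\tfrac12\|u\|+KR\|Du\|.$$
\end{enumerate}
Finally, since $R\lambda\le\varepsilon+C_\varepsilon(R\lambda)^j$, the inequality (F$_k$) implies for each $j\ge1$
\begin{equation}\label{Fj}\|u\|\le C_j\big(R^j\|\Lambda^ju\|+\|u\|_{M\setminus B_R}\big),\qquad u\in\cK.\end{equation}

\section{Boundedness of the Riesz transform}
For $p>2$ we always write $s=\frac12-\frac1p$.
\begin{prop}\label{suff} If $\Pi_k$ satisfies (S$_{s'}$) for some $s'>s$, then $R_k$ is bounded on $L^p$.\end{prop}

Let $f_l=\un_{A_l}f$. By \eqref{split},
$$R_kf=\sum_lR_k^{<t_l}f_l+\sum_l\Psi(t_l\Lambda)R_kf_l.$$

\subsection{The diagonal part} The form $R_k^{<t_l}f_l$ is supported in $\tilde A_l$. By duality and interpolation, it is enough to show that $T=\int_0^{t_l}d^*\psi(t\Lambda)dt$ is of weak type $(1,1)$ on forms $\xi$ supported in $\tilde A_l$, uniformly in $l$.

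Take a Calder\'on--Zygmund decomposition $\xi=\xi_0+\sum b_i$ at height $\lambda$. Here $\|\xi_0\|_2^2\le C\lambda\|\xi\|_1$, and $b_i$ is the restriction of $\xi$ to a subset of $B_i=B(x_i,r_i)$. These balls have bounded overlap, and
$$\|b_i\|_1\le C\lambda\vol B_i,\qquad\sum\vol B_i\le C\|\xi\|_1/\lambda.$$
We discard the set $\bigcup3B_i$. If $r_i>t_l$, then $Tb_i$ is supported in this set.

For the other indices, Lemma \ref{local} and \eqref{smooth} give $|\phi(r_i\Lambda)b_i|\le C\lambda\un_{2B_i}$. Hence
$$\Big\|\sum\phi(r_i\Lambda)b_i\Big\|_2^2\le C\lambda^2\sum\vol B_i\le C\lambda\|\xi\|_1.$$
This sum and $\xi_0$ are therefore handled by the $L^2$ bound.

It remains to consider $d^*\psi(t\Lambda)(1-\phi(r_i\Lambda))b_i$. For $t\le r_i$ it is supported in $3B_i$. For $r_i<t\le t_l$ it is supported in $B(x_i,3t)$, so by \eqref{smooth} its $L^1$ norm is at most $Ct^{-1}(r_i/t)^2\|b_i\|_1$. Integrating in $t$ and summing in $i$ gives the weak type estimate.

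\subsection{The long range part} Let $F$ be rapidly decreasing and $2^j\le Ct$. Apply Lemma \ref{local} on $A_j$ with radius $2^j/2$, and then remark a). We get
\begin{equation}\label{block}\|F(t\Lambda)\Pi_ku\|_{L^p(A_j)}\le CV_j^{-s}\,(V_j/V(t))^{s'}\|u\|_2.\end{equation}
We also have $\|f_l\|_2\le CV_l^s\|f_l\|_p$. So for $j\le l+2$,
$$\|\Psi(t_l\Lambda)R_kf_l\|_{L^p(A_j)}\le C(V_j/V_l)^{s'-s}\|f_l\|_p.$$
For $j\ge l+3$, both $R_k^{<t_l}f_l$ and $R_k^{<t_j}f_l$ vanish on $A_j$. We may then replace $t_l$ by $t_j$ in $\Psi(t_l\Lambda)$, and \eqref{block} gives the bound $C(V_l/V_j)^s\|f_l\|_p$. Both bounds decay geometrically in $|j-l|$. Young's inequality finishes the proof of Proposition \ref{suff}.\qed

\section{From the Riesz transform to decay at low energy}
\begin{prop}\label{nec} Assume (F$_k$), and that $R_k$ is bounded on $L^p$ for some $p>2$. Then $\Pi_k$ satisfies (S$_s$). Moreover, for every $\xi\in C_0^\infty(\Lambda^{k+1}T^*M)$,
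$$\|E_t\Pi_k\xi\|=o(V(t)^{-s})\qquad(t\to\infty).$$
\end{prop}

Let $\xi$ be smooth and supported in $B_{r_0}$, with $r_0\ge1$ and $\|\xi\|_2=1$. Put $f=R_k^*\xi$. Then $\Lambda f=d^*\xi$ and $\|E_tf\|=\|E_t\Pi_k\xi\|$. By hypothesis,
$$\varepsilon(t):=\|f\|_{L^{p'}(M\setminus B_{t/8})}\le C\|\xi\|_{p'}\le CV(r_0)^s,\qquad\lim_{t\to\infty}\varepsilon(t)=0.$$
Let $i=0$ if $\cK=\cC^k$ and $i=1$ if $\cK=\cE^{k+1}$, so that $v=D^if$ belongs to $\cK$. Fix an integer $L\ge\mu+2$ and put
$$W(t)=t^iV(t)^s,\qquad G(t)=\|(1+t\Lambda)^{-L}v\|,\qquad X(t)=\|v\|_{M\setminus B_t}.$$

\subsection{The exterior norm} We claim that for $t\ge16r_0$ and $0<\delta\le1/100$,
\begin{equation}\label{ext}X(t)\le C\delta G(t)+C_\delta\,\varepsilon(t)/W(t).\end{equation}
Let $2^{l+1}>t$. On $A_l$ we have $\phi(\delta2^l\Lambda)v=D^i\phi(\delta2^l\Lambda)(\un_{\tilde A_l}f)$. By \eqref{smooth}, the $L^2$ norm of this form is at most $C_\delta\varepsilon(t)/W(2^l)$. These bounds sum geometrically in $l$.

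Next, $v-\Psi(t_l\Lambda)v=D^i(R_k^{<t_l})^*\xi$ is supported in $B_{r_0+t_l}$. Hence on $A_l$
$$(1-\phi(\delta2^l\Lambda))v=(1-\phi(\delta2^l\Lambda))\Psi(t_l\Lambda)v.$$
The claim now follows from the spectral theorem and the bound
$$\sum_{2^{l+1}>t}|1-\phi(\delta2^l\lambda)|^2|\Psi(t_l\lambda)|^2\le C\delta^2(1+t\lambda)^{-2L}.$$

\subsection{Anti-locality} For $t\ge16r_0$ and $\operatorname{Im}z\ge0$, let $U(z)=e^{\mathrm iz\Lambda}\phi(t\Lambda)v$. This function is holomorphic in the open half plane and continuous up to the boundary, and $\|U(z)\|\le CG(t)$.

Let $\tau\in[-t,t]$. Outside $B_{3t}$, the form $\cos(\tau\Lambda)\phi(t\Lambda)v$ depends only on the restriction of $v$ to $M\setminus B_t$. The form
$$\sin(\tau\Lambda)\phi(t\Lambda)v=D^i\,\frac{\sin(\tau\Lambda)}{\Lambda}\,\phi(t\Lambda)d^*\xi$$
vanishes outside $B_{3t}$. Therefore $\|U(\tau)\|_{M\setminus B_{3t}}\le CX(t)$.

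The function $\log\|U(z)\|_{M\setminus B_{3t}}$ is subharmonic and bounded above. Let $K$ be large, and let $\theta>0$ be the harmonic measure of $[-1,1]$ seen from $\mathrm iK$. By the two constants theorem, $u=U(\mathrm iKt)=e^{-Kt\Lambda}\phi(t\Lambda)v$ satisfies
$$\|u\|_{M\setminus B_{3t}}\le CX(t)^\theta G(t)^{1-\theta}\le K^{-L-1}G(t)+C_KX(t).$$
The spectral theorem gives, with $C$ independent of $K$,
$$t^{L+1}\|\Lambda^{L+1}u\|\le CK^{-L-1}G(t),\qquad\|E_{Kt}v\|\le C\|u\|.$$
Now apply \eqref{Fj} to $u\in\cK$ with $R=3t$, and then \eqref{ext} with $\delta$ small in terms of $K$. We obtain
\begin{equation}\label{anti}\|E_{Kt}v\|\le CK^{-L-1}G(t)+C_K\,\varepsilon(t)/W(t).\end{equation}

\subsection{Conclusion} Let $H(t)=W(t)\|E_tv\|$, so that $H(t)\le V(t)^s$. By the choice of $L$,
$$W(t)G(t)\le CW(t)\sum_{j\ge0}2^{-jL}\|E_{2^{-j}t}v\|\le C\sum_{j\ge0}2^{-j}H(2^{-j}t).$$
Also $G(t)\le K^LG(Kt)$. So \eqref{anti} gives, for $t\ge16Kr_0$,
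$$H(t)\le\frac CK\sum_{j\ge0}2^{-j}H(2^{-j}t)+C_K\,\varepsilon(t/K).$$
Fix $K\ge4C$. Taking the supremum over $t\le T$ shows that $H\le CV(r_0)^s$. Taking the upper limit then shows that $H(t)\to0$.

If $i=0$, this proves the proposition, (S$_s$) being the adjoint estimate. If $i=1$, we use $\|(E_t-E_{2t})f\|\le2t\|E_tv\|$ and sum over the scales $2^jt$, $j\ge0$.\qed

\section{Polyharmonic forms}
We prove Theorem \ref{A}. The equivalence of i) and iii) follows from Propositions \ref{suff} and \ref{nec}.

\subsection{From decay to the reverse H\"older inequality} Let $\alpha$ be as in ii), extended by zero. The function $1-\phi$ is divisible by $\lambda^{2m}$, so finite propagation gives
$$d\alpha=d\phi(\tfrac R2\Lambda)\alpha=R^{-1}F(R\Lambda)R_k\alpha\quad\text{on }B_R,\qquad F(\lambda)=\lambda\phi(\lambda/2).$$
By iii), (S$_{s'}$) holds for some $s'>s$. Summing \eqref{block} over the annuli that meet $B_R$ gives $\|d\alpha\|_{L^p(B_R)}\le CR^{-1}V(R)^{-s}\|\alpha\|_2$. This is ii).

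\subsection{The converse} By ii) and H\"older's inequality, if $\Delta^md\alpha=0$ on $B_{2R}$ and $1\le r\le R$, then
\begin{equation}\label{RH2}\|d\alpha\|_{B_r}\le C(V(r)/V(R))^sR^{-1}\|\alpha\|_{B_{2R}}.\end{equation}
Let $1\le r\le t$, and let $\eta\in\cE^{k+1}$ have norm $1$ and spectrum in $[1/(2t),1/t]$. With $i$ as in Section 4, write $\eta=d\alpha$ and $\alpha=D^iv$, where $v\in\cK$ has spectrum in the same interval. Then $\|\alpha\|\le2t$ and $\|\Delta^mv\|\le Ct^{1+i-2m}$.

Let $1\le R\le t$. By \eqref{Fj} and the Lax--Milgram lemma, there is $v_R\in\cK$ such that
$$\langle\Lambda^mv_R,\Lambda^mu\rangle+R^{-2m}\langle\un_{M\setminus B_{2R}}v_R,u\rangle=\langle\Delta^mv,u\rangle$$
for all $u\in\cK$ in the domain of $\Lambda^m$. It satisfies $\|v_R\|+R^m\|\Lambda^mv_R\|\le CR^{2m}\|\Delta^mv\|$. So $\alpha_R=D^iv_R$ satisfies
$$R^{-1}\|\alpha_R\|+\|d\alpha_R\|\le C(R/t)^{2m-2}.$$
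Take $u=d^*\gamma$ if $i=0$, and $u=d\gamma$ if $i=1$, with $\gamma\in C_0^\infty(B_{2R})$. In both cases we find that $\Delta^md(\alpha-\alpha_R)=0$ on $B_{2R}$.

Let $R_*=2^Jr\in(t/2,t]$. We decompose
$$\alpha=(\alpha-\alpha_{R_*})+\sum_{j<J}(\alpha_{2^{j+1}r}-\alpha_{2^jr})+\alpha_r$$
and apply \eqref{RH2} to every term but the last. Since $2m-2\ge\mu/2>\mu s$,
$$\|\eta\|_{B_r}\le C\sum_{j=0}^J\Big(\frac{V(r)}{V(2^jr)}\Big)^s\Big(\frac{2^jr}t\Big)^{2m-2}\le C\Big(\frac{V(r)}{V(t)}\Big)^s.$$
By remark b), this gives iii).\qed

\section{Manifolds with warped ends}
\subsection{Annuli and periods} Extend $\varrho$ by $1$ to the compact part, so that $\varrho\simeq1+r$. In this section we put
$$A_l=\{2^l\le\varrho<2^{l+1}\},\qquad U_{l,q}=\{2^{l-q}<\varrho<2^{l+q}\}\quad(1\le q\le l).$$
It is enough to check \eqref{nu} for these dyadic sets. Let $\chi_l$ be a smooth function of $\varrho$, equal to $1$ near $\{\varrho\le2^l\}$ and to $0$ near $\{\varrho\ge2^{l+1}\}$, with $|d\chi_l|\le C2^{-l}$.

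Let $\beta=\max\beta_i$. If $a^\beta\le\ell\le\lambda a$, the region $\{a<\varrho<a+\ell\}$ is bi-Lipschitz to the Riemannian product of $(0,\ell)$ with the rescaled factors $a^{\beta_i}\Sigma_i$. On this product the non zero spectrum of the Hodge Laplacian, with absolute boundary condition, lies above $c\ell^{-2}$. We deduce a Poincar\'e inequality, which is a bi-Lipschitz invariant statement:
\begin{equation}\label{P}\text{each exact form $\omega$ on this region has a primitive of norm $\le C_\lambda\ell\|\omega\|$.}\end{equation}

Let $(\theta_i)$ be a K\"unneth basis of the harmonic $k$-forms of $\Sigma$, and let $(\theta_i^*)$ be the dual basis in degree $k^*$. With $w_i=w(\theta_i)$,
$$\|\theta_i\|_{A_l}\simeq2^{w_il},\qquad w(\theta^*_i)=1-w_i,\qquad w\Big(\sum c_i\theta_i\Big)=\max\{w_i:c_i\ne0\}.$$
When the $\beta_i$ are equal, $w=N/2-\beta k$ in degree $k$ and $w=1-(N/2-\beta k)$ in degree $k^*$. So $\tau_k$ and $\tau_{k^*}$ cannot both vanish.

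We define the approximate periods of a $k$-form $u$ by
$$y_l^i(u)=\langle u,\xi_l^i\rangle,\qquad\xi_l^i=\pm*(d\chi_l\wedge\theta_i^*).$$
The sign is chosen so that $y_l^i(\theta_j)=\delta_{ij}$. Then $\xi^i_0-\xi_l^i\in\cC^k$, and by Stokes' formula
\begin{equation}\label{per}\|\xi_l^i\|\le C2^{-w_il},\qquad|y^i_{l+1}(u)-y^i_l(u)|\le C2^{(1-w_i)l}\|du\|_{A_l\cup A_{l+1}}.\end{equation}
Let $\cL$ be the image of $H^k(M)$ in $H^k(\Sigma)$. On the compact manifold with boundary $\overline{A_0}$, the form $u$ is within $C\|du\|_{A_0}$ of a closed form. Hence
\begin{equation}\label{core}\operatorname{dist}(y_0(u),\cL)\le C\|du\|_{A_0}.\end{equation}

\begin{lem}\label{corr} Let $U=U_{l,q}$, and let $u$ be a $k$-form on $U$ with $*u$ exact. The orthogonal projection $\omega$ of $u$ on the exact forms of $U$ is period free, and
$$\|u-\omega\|_U\le C_q\Big(2^l\|du\|_U+\sum_i2^{w_il}|y^i_l(u)|\Big).$$
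\end{lem}
\begin{proof} The form $u-\omega$ is orthogonal to $dC^\infty_0(U)$ and to $d(\chi_l\theta)$, for every closed $(k-1)$-form $\theta$ on $\Sigma$. So $*(u-\omega)$ is closed with zero periods. It is thus exact, and so is $*\omega$.

By \eqref{P}, we can write $u=u_1+\sum c_i\theta_i+\text{(exact)}$ with $\|u_1\|\le C_q2^l\|du\|_U$. Here $c_i=y_l^i(u-u_1)$, and \eqref{per} gives the estimate.\end{proof}

\subsection{The analytic exponent}
\begin{lem}\label{an}
\begin{enumerate}
\item[i)] We have $\nu_k>0$. If $\beta<1$, then $\nu_k=\infty$.
\item[ii)] If the ratio of two metrics tends to $1$ at infinity, they have the same $\nu_k$.
\item[iii)] For an exactly conical end and $k\ge1$, we have $\nu_k=\sqrt{\lambda+(n/2-k)^2}$, where $\lambda$ is the least eigenvalue of $\Sigma$ on exact $k$-forms.
\end{enumerate}
\end{lem}
\begin{proof} i) Let $\omega=d\alpha$ be period free. Let $\chi$ be a radial cut-off that equals $1$ between two slabs of the form $\{a<\varrho<a+a^\beta\}$, and $0$ beyond them. Then
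$$\int\chi|\omega|^2=-\int d\chi\wedge\alpha\wedge*\omega.$$
Since $*\omega$ is exact, on each slab we may replace $\alpha$ by the primitive given by \eqref{P}. So the energy between the slabs is at most $C$ times the energy in the slabs. Thus each new pair of slabs multiplies the energy by at least $1+1/C$. For $\lambda$ large, $U$ contains $c\log\lambda$ successive pairs, and $c\lambda^{1-\beta}$ pairs if $\beta<1$.

ii) Let $\omega$ be period free for the second metric. Apply Lemma \ref{corr}, for the first metric, to $u=*_1^{-1}*_2\omega$. Since $\omega$ is exact, $\|u-\omega\|$ bounds the distance from $u$ to its projection. So, when $l-q$ is large, $\omega$ is within $o(1)\|\omega\|_{U_{l,q}}$ of a form that is period free for the first metric.

Let $\nu$ be smaller than the exponent of the first metric. For a large fixed $q$ and all large $l$ we get
$$\|\omega\|_{A_l}\le2^{-\nu q}\max_{l-q\le j<l+q}\|\omega\|_{A_j}.$$
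Iterating gives \eqref{nu} for the second metric. The roles of the two metrics can be exchanged.

iii) We separate variables as in \cite{Ch}. Choose a primitive of $\omega$ with no $d\varrho$ component and expand it in eigenforms $\varphi$ of $\Sigma$. The exact eigenforms do not contribute to $\omega$, because $d^*\omega=0$. The harmonic ones do not contribute either, because $*\omega$ has no periods.

A coexact eigenform with eigenvalue $\lambda'$ contributes the two modes $d(\varrho^a\varphi)$ with $a(a+n-2k)=\lambda'$. All these modes are period free and mutually orthogonal on each slice. Their norms on $A_l$ are $\simeq2^{\pm\nu'l}$, where $\nu'=\sqrt{\lambda'+(n/2-k)^2}$. The result follows.\end{proof}

Note that $\nu_0=\infty$. Corollaries \ref{C} and \ref{D} follow from this lemma and Theorem \ref{B}.

\subsection{Decay of coexact forms} Let $\bar\sigma_k$ be the supremum of the $\sigma\ge0$ such that $P_k$ satisfies (S$_{\sigma/N}$), that is,
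$$\|\un_{B_r}E_tP_k\|\le C(r/t)^\sigma\qquad(1\le r\le t).$$
The corresponding exponent for $\Pi_k$ is $\bar\sigma_{k^*}$.

\begin{prop}\label{low} We have $\bar\sigma_k\ge\min\{a_k,\ \bar\sigma_{k^*}+1\}$.\end{prop}
\begin{proof} Fix $0<\sigma<\min\{a_k,\bar\sigma_{k^*}+1\}$, different from all the $|w_i|$. Let $J\ge1$, and let $u\in\cC^k$ have norm $1$ and spectrum in $[0,2^{-J}]$. Put $\epsilon=2^{-\sigma J}$, $e_l=\|u\|_{A_l}$ and $y_l=y_l(u)$. The form $du\in\cE^{k+1}$ has norm at most $2^{-J}$ and spectrum in $[0,2^{-J}]$. Therefore
\begin{equation}\label{src}2^l\|du\|_{A_l}\le C_q\,\epsilon2^{\sigma l}\qquad(l\le J+q).\end{equation}

\emph{Step 1: the periods.} We claim that
\begin{equation}\label{flux}2^{w_il}|y_l^i|\le C(\epsilon2^{\sigma l}+e_02^{-\sigma l})\qquad(l\le J).\end{equation}
By \eqref{per} and \eqref{src}, $|y^i_{l+1}-y^i_l|\le C\epsilon2^{(\sigma-w_i)l}$.

If $w_i>\sigma$, we sum downwards from $|y_J^i|\le C2^{-w_iJ}$. This gives $|y_l^i|\le C\epsilon2^{(\sigma-w_i)l}$, and in particular $|y_0^i|\le C\epsilon$.

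If $w_i<\sigma$, we sum upwards and get $|y_l^i|\le|y_0^i|+C\epsilon2^{(\sigma-w_i)l}$. Since $|y_0^i|\le Ce_0$, this settles the case $w_i<-\sigma$.

It remains to show that $|y_0^i|\le C\epsilon$ when $|w_i|<\sigma$. Because $\sigma<\tau_k$, an element of $\cL$ whose components with $w_i>\sigma$ vanish also has vanishing components with $|w_i|<\sigma$. So on $\cL$ the latter components are linear functions of the former. The bound now follows from \eqref{core}, \eqref{src} and the first case.

\emph{Step 2: three annuli.} Choose $\nu\in(\sigma,\nu_k)$ and a large integer $q$. Put
$$e=\|u\|_{\{\varrho<2^q\}},\qquad b_l=\epsilon2^{\sigma l}+e2^{-\sigma l},\qquad Y=\sup_le_l/b_l<\infty.$$
We have $e_l/b_l\le2^{\sigma q}$ for $l<q$, and $e_l/b_l\le1$ for $l\ge J$. For $q\le l<J$, we combine Lemma \ref{corr}, \eqref{nu}, \eqref{src} and \eqref{flux}:
$$e_l\le C2^{-\nu q}\|u\|_{U_{l,q}}+C_qb_l\le\big(C2^{-(\nu-\sigma)q}Y+C_q\big)b_l.$$
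Fix $q$ such that $C2^{-(\nu-\sigma)q}\le1/2$. Then $Y\le C$, that is,
\begin{equation}\label{two}e_l\le C(\epsilon2^{\sigma l}+e2^{-\sigma l})\qquad(l\ge0).\end{equation}

\emph{Step 3: the compact part.} We claim that $e\le CJ\epsilon$. If not, there is a sequence of such forms $u$ for which $\delta=\epsilon/e$ satisfies $\delta J\to0$. Since $e\le1$, this forces $J\to\infty$.

The forms $v=u/e$ are coclosed. By \eqref{two} they are bounded in $L^2_{loc}$, and by \eqref{src} we have $dv\to0$ in $L^2_{loc}$. By elliptic regularity, a subsequence converges in $L^2_{loc}$ to a closed form $z$ with
$$\|z\|_{\{\varrho<2^q\}}=1,\qquad\|z\|_{A_l}\le C2^{-\sigma l}.$$
So $z$ is a closed $L^2$ form, and $\langle v,z\rangle=0$.

The annuli with $l_0\le l\le J$ contribute at most $C(\delta J+2^{-2\sigma l_0})$ to this product. Those with $l>J$ contribute at most $C\|v\|2^{-\sigma J}=C\delta$. Hence $\langle v,z\rangle\to\|z\|^2\ge1$, which is a contradiction.

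Summing \eqref{two} over the annuli gives, for $l\le J$ and every $\sigma'<\sigma$,
$$\|u\|_{\{\varrho<2^l\}}\le C(2^{-\sigma(J-l)}+J2^{-\sigma J})\le C2^{-\sigma'(J-l)}.\qedhere$$
\end{proof}

\subsection{The three obstructions}
\begin{prop}\label{up} We have $\bar\sigma_k\le\min\{\bar\sigma_{k^*}+1,\ \tau_k,\ \nu_k\}$. If $a_k$ is attained, there is a $k$-form $\xi\in C_0^\infty$ for which $\|E_tP_k\xi\|$ is not $o(t^{-a_k})$.\end{prop}
\begin{proof} \emph{The first bound.} Let $1<\sigma<\bar\sigma_k$. A form $\eta\in\cE^{k+1}$ with spectrum in $[1/(2t),1/t]$ is $du$, where $u\in\cC^k$ has the same spectrum and $\|u\|\le2t\|\eta\|$. By Caccioppoli's inequality, for $1\le r\le t$,
$$\|du\|_{B_r}\le C\big(r^{-1}\|u\|_{B_{2r}}+r\|\Delta u\|_{B_{2r}}\big)\le C(r/t)^{\sigma-1}\|\eta\|.$$
By remark b), $\bar\sigma_{k^*}\ge\sigma-1$.

\emph{The topological bound.} Let $\xi$ be smooth and supported in $A_0$. Let $\omega\in\cC^k$ be closed on $\{\varrho<2^l\}$, with $l\ge2$. For a small fixed $c>0$, the form $\xi-\phi(c2^l\Lambda)\xi$ is the Laplacian of a form with compact support in $\{\varrho<2^l\}$. It is thus orthogonal to $\omega$, and
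\begin{equation}\label{test}|\langle\xi,\omega\rangle|\le\|\phi(c2^l\Lambda)P_k\xi\|\,\|\omega\|.\end{equation}

Take a class $\sum c_j\theta_j\in\cL$ whose exponent $w$ satisfies $|w|=\tau_k$. Normalize it so that $c_i=1$ for some $i$ with $w_i=w$. Let $z$ be a closed form on $M$ that equals $\sum c_j\theta_j$ on the end. Write $\xi_l=\xi^i_l$ and $\xi=\xi_0$, so that $\langle\xi,z\rangle=1$.
\begin{itemize}
\item Suppose $w\ge0$. Then $\|L^{-1}\sum_{l=1}^L\xi_l\|\le CL^{-1/2}$, so $\xi\in\cC^k$. Take $\omega=P_k(\un_{\{\varrho<2^l\}}z)$. Then $\langle\xi,\omega\rangle=1$. Moreover $\|\omega\|\le C2^{wl}$ if $w>0$, and $\|\omega\|\le C\sqrt l$ if $w=0$.
\item Suppose $w<0$. Then $z\in L^2$ and $P_kz=0$, so $\xi\neq P_k\xi$. Take $\omega=-P_k\xi_l=\xi-P_k\xi-\xi_l$. Then $\langle\xi,\omega\rangle=\|\xi-P_k\xi\|^2>0$ and $\|\omega\|\le C2^{|w|l}$.
\end{itemize}
In both cases $\omega$ is closed on $\{\varrho<2^l\}$. So \eqref{test} gives $\|\phi(c2^l\Lambda)P_k\xi\|\ge c'2^{-\tau_kl}$, with $l^{-1/2}$ in place of $2^{-\tau_kl}$ if $\tau_k=0$. By remark a), $\bar\sigma_k\le\tau_k$. This also proves the last assertion when $a_k=\tau_k$.

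\emph{The analytic bound.} Let $0<\sigma<\bar\sigma_k$, and let $\omega$ be period free on $U=U_{l,q}$, with $q\ge4$. Put $A^-=A_{l-q}$ and $A^+=A_{l+q-1}$. On $A^\pm$ we cut off the primitives given by \eqref{P}. This yields a closed form $\omega'$ with compact support in $U$, equal to $\omega$ between $A^-$ and $A^+$, with $\|\omega'\|\le C\|\omega\|_U$.

The same construction applied to $*\omega$ yields a closed form $\zeta$. Its class in $H_c^{n-k}(U)$ is that of $\sum c_i\,d\chi_l\wedge\theta_i^*$, where
$$|c_i|=\Big|\int\zeta\wedge\theta_i\Big|\le C\sqrt q\,\|\omega\|_U\max_{j\in\{l-q,\,l+q-1\}}2^{w_ij}.$$
For each $i$, subtract from $\zeta$ the form $c_i\,d\chi_j\wedge\theta_i^*$, where $j$ realizes this maximum. The result is the differential of a compactly supported form. Applying $*$, we get $\tilde\omega\in\cC^k$ supported in $U$, equal to $\omega$ between $A^-$ and $A^+$, with $\|\tilde\omega\|\le C\sqrt q\|\omega\|_U$.

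So $\xi=\tilde\omega-\omega'$ is supported in $A^-\cup A^+$, and $P_k\xi=\tilde\omega$. Now $(1-\phi(t\Lambda))P_k=d^*d\,\Delta^{-1}(1-\phi(t\Lambda))$ has propagation $t$. Hence
$$\un_{A_l}P_k\un_{A^+}=\un_{A_l}\phi(c2^{l+q}\Lambda)P_k\un_{A^+},\qquad\un_{A_l}P_k\un_{A^-}=\un_{A_l}\phi(c2^l\Lambda)P_k\un_{A^-}.$$
By remark a), applied to the first operator and to the adjoint of the second, both have norm at most $C2^{-\sigma q}$. So $\|\omega\|_{A_l}\le C\sqrt q\,2^{-\sigma q}\|\omega\|_U$, and $\nu_k\ge\sigma$.

Finally, let the end be exactly conical, and let $\omega$ be a homogeneous period free mode with $\|\omega\|_{A_l}\simeq2^{-\nu_kl}$. Both $\omega$ and $*\omega$ have homogeneous primitives. Multiplying these by $1-\chi_0$ gives a closed form $\omega'\in L^2$ and a coclosed form $\tilde\omega$, both equal to $\omega$ outside $A_0$. Cutting off the primitive at $A_l$ costs $O(2^{-\nu_kl})$, so $\tilde\omega\in\cC^k$. As before, $\xi=\tilde\omega-\omega'$ has compact support and $P_k\xi=\tilde\omega$. Therefore $\|\phi(c2^l\Lambda)P_k\xi\|\ge\|\omega\|_{A_l}$ for $l\ge2$, and remark a) concludes the proof.\end{proof}

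\subsection{Proof of Theorem \ref{B}} By Propositions \ref{low} and \ref{up}, $\bar\sigma_k=\min\{a_k,\bar\sigma_{k^*}+1\}$ for every $k$. Applying this twice gives $\bar\sigma_k=\min\{a_k,\ a_{k^*}+1,\ \bar\sigma_k+2\}$. Hence $\bar\sigma_k=\sigma_k$.

By duality we may assume that $p>2$. Put $\sigma=N(\frac12-\frac1p)$. If $\sigma<\sigma_{k^*}$, then Proposition \ref{suff} shows that $R_k$ is bounded on $L^p$.

Conversely, suppose that $R_k$ is bounded on $L^p$, and that $a_k$ or $a_{k^*}$ is positive. Then $\sigma_k$ or $\sigma_{k^*}$ is positive, so (F$_k$) holds by remark c). Proposition \ref{nec} gives $\sigma\le\sigma_{k^*}$, and also
$$\|E_tP_{k^*}\xi\|=o(t^{-\sigma})\qquad\text{for all }\xi\in C_0^\infty.$$
By Proposition \ref{up}, this excludes $\sigma=a_{k^*}$ when $a_{k^*}$ is attained.

Now apply Proposition \ref{nec} to $d\xi$, where $\xi$ is a $k$-form. We get $\|\Lambda E_tP_k\xi\|=o(t^{-\sigma})$. If $\sigma>1$, summing over dyadic intervals of the spectrum gives $\|E_tP_k\xi\|=o(t^{1-\sigma})$. This excludes $\sigma=a_k+1$ when $a_k$ is attained.\qed

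\section{Examples}
\subsection{Conical ends} For $k=0$, Corollary \ref{C} gives $\sigma_0=n/2$. If $\Sigma$ is disconnected, then $a_{n-1}=n/2-1$, and the range is $1<p<n$ together with $p=2$. If $\Sigma$ is connected, let $\alpha(\alpha+n-2)$, with $\alpha>0$, be its first non zero eigenvalue on functions. Then $a_{n-1}=n/2-1+\alpha$, and the condition is $p(1-\alpha)<n$. These are the ranges of \cite{Li,CCH,GH}.

If $\Sigma=S^{n-1}/\Gamma$, then $a_k\ge n/2$ for all $k$. So on a one ended ALE manifold satisfying (QD), every $R_k$ is bounded for all $1<p<\infty$, whatever its $L^2$ cohomology.

\subsection{The Stenzel metric} The Ricci flat metric on $T^*S^3$ is asymptotic to a cone over $S^2\times S^3$. The restriction map is non zero in degree $3$ and zero in degree $2$. Thus $a_3=0$ and $a_2>1$, so that $\sigma_3=0$ and $\sigma_2=1$.

Hence $R_3$ is bounded on $L^p$ for $2\le p<3$, and unbounded for $p<2$ and for $p>3$. In particular Theorem 1.2 does not extend to forms, even on a Ricci flat manifold with Euclidean volume growth. The threshold $p=3$ comes from the term $a_3+1$.

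\subsection{The Riemannian Schwarzschild metric} Here $M=\mathbb R^2\times S^2$ and $N=3$, and the end is asymptotic to that of the flat manifold $\mathbb R^3\times S^1$. On the latter, the Gaussian bounds give $\bar\sigma_k\ge3/2$. So $\nu_k\ge3/2$ on both manifolds, by Proposition \ref{up} and Lemma \ref{an}.

The class of $S^2$ has $w=-1/2$. Thus $a_2=\tau_2=1/2$, and the other $a_k$ are at least $3/2$. It follows that $R_0$ and $R_3$ are bounded for all $p\in(1,\infty)$. The transform $R_1$ is bounded exactly for $1<p<3$, and $R_2$ exactly for $3/2<p<\infty$.

\subsection{Model manifolds} Let the end be bi-Lipschitz to $d\varrho^2+\varrho^{2\beta}h$ with $\beta<1$, and assume (QD). For the model metric, (QD) holds when $h$ has non negative curvature operator. Then $a_k=|N/2-\beta k|$ if $H^k(M)\to H^k(\Sigma)$ is non zero, and $a_k=\infty$ otherwise.

For $k=0$ and $\Sigma$ disconnected, the range is $1<p<N$ if $N>2$, as in \cite[Theorem 1.4]{Ca}. If $N<2$, the range is $1<p<N/(N-1)$, which agrees with the one dimensional model of \cite{HS}. The negative assertion of \cite[Theorem 1.4]{Ca} should therefore be read with $N\ge2$.

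\section{Some perspectives}
\subsection{Endpoints} Theorem \ref{B} leaves some cases undecided. It does not settle an endpoint given by an analytic exponent on an end that is not exactly conical, nor the endpoint $a_k+1$ when $a_k=0$. It gives no negative result when $a_k=a_{k^*}=0$.

\subsection{Other ends} Theorem \ref{A} assumes nothing about the topology of the ends. It would be interesting to compute its exponents for twisted fibrations, such as the Taub--NUT metric, and for the examples of infinite topological type in \cite[\S7.3]{Ca}.

\subsection{The covariant Riesz transform} Carron's question also concerns $\nabla\Delta^{-1/2}$, which we have not treated. Its range should depend on the sections that are almost parallel at infinity.

\end{document}
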